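\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bbe}{{\bm\beta}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A Short Proof of the Multidimensional\\ Manhattan Sampling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the Manhattan sampling theorem of Prelee and Neuhoff. The theorem states that if the spectrum of an image lies in the union of the Nyquist regions of some bi-step lattices, then an onion-peeling procedure recovers the image from its samples on those lattices. The proof rests on one inequality: aliasing by a rectangular lattice moves no coordinate of a frequency away from zero. Hence conventional reconstruction, even from too few samples, never increases bandwidth. The onion-peeling formula follows in a few lines, in any dimension.

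The same inequality yields a reconstruction that visits each lattice once and works for arbitrary rectangular lattices, whether or not their steps are commensurable. Spectra may contain delta functions, so the discrete-space theorems are special cases. Maximality in the Landau sense is also rederived.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} two dimensions, a \emph{Manhattan grid} consists of closely spaced points on widely spaced rows and columns. It is the union of two rectangular lattices, with steps $(\lambda_1,k_2\lambda_2)$ and $(k_1\lambda_1,\lambda_2)$, where $k_1,k_2>1$ are integers. In $d$ dimensions, a \emph{Manhattan set} is a union of \emph{bi-step lattices}, each having step $\lambda_i$ or $k_i\lambda_i$ along axis $i$. Such sets arise in image compression, in sensor networks, and in sampling from vehicles \cite{PN}.

Prelee and Neuhoff \cite[Thm.~3]{PN} proved that the samples on a Manhattan set determine every image whose spectrum lies in the union of the Nyquist regions of its lattices. Their theorem also specifies the reconstruction. The union is cut into \emph{atoms}, which are recovered from high frequency to low, each by cancelling the aliasing due to those already found.

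The purpose of the present paper is to derive this theorem, reconstruction included, from the following principle.
\begin{quote}
\emph{If an image is bandlimited to a box centered at the origin, then so is its conventional reconstruction from any rectangular lattice, however coarse.}
\end{quote}
Boxes and lattices are aligned with the coordinate axes throughout. The principle is Lemma~\ref{lem}, and it holds because zero is the multiple of $1/\alpha$ nearest to any $u$ with $|u|<1/(2\alpha)$. The theorem of \cite{PN} is Theorem~\ref{thm:main}, whose proof takes one paragraph. An equally brief argument gives Theorem~\ref{thm:any}, which dispenses with the atoms and with the bi-step assumption.

It remains to place this proof among earlier ones. The single-lattice theorem is due to Petersen and Middleton \cite{PM}. The Manhattan theorem, the atoms and the onion-peeling formula are due to Prelee and Neuhoff, and their notation is largely kept here. Their proof examines when a replica of one atom can meet a second atom under a given sampling, by a case analysis on three binary vectors \cite[Lemma~1]{PN}. It converts the result into a statement about weights \cite[Cor.~1]{PN}, and then treats the top atoms and the remaining ones \cite[Lemmas~2 and~3]{PN}. The proof below never locates a replica of an atom. It tracks only a box containing the spectrum, and its one lemma involves no atoms, binary vectors or sampling factors.

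Unnikrishnan and Prelee \cite{UP} extended the two-dimensional theorem, under additional conditions, to two lattices that share a coarse lattice. Behmard, Faridani and Walnut \cite{BFW} also reconstruct from one sampling set at a time. They use a multiplier that vanishes on one set and nowhere on the other, which is not directly available when the sets intersect.

A closely related line of work is sparse-grid interpolation, which goes back to Smolyak \cite{Sm}. Sums of tensor products of differences of one-dimensional interpolation operators reproduce the trigonometric polynomials with frequencies in a union of boxes; see, e.g., \cite[Lemma~2.7]{BU}. Carried over to sinc interpolation, this would give another short proof that Manhattan samples determine the image. That route needs the tensor factorization, the difference operators and a telescoping identity. It also ends in a different formula, so onion-peeling would still need its own proof. Moreover, it uses auxiliary coarser lattices, which need not lie in the given union unless the steps are nested.

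Two ingredients used here are borrowed. The inequality behind Lemma~\ref{lem} is the familiar folding of aliased frequencies. The operator in Theorem~\ref{thm:any} is a Boolean sum of projectors, a construction developed by Gordon \cite{Go} and studied for noncommuting projectors by Gordon and Cheney \cite{GC}. The contribution is the observation that folding alone proves the Manhattan theorem and its extension to arbitrary rectangular lattices.

A reader who wants only the proof of the main theorem needs Sections~\ref{sec:prelim}, \ref{sec:atoms} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and proves the lemma on which the rest depends.

An \emph{image} is a function
\[
 x(\bt)=\int X(\bu)\,e^{j2\pi\bt\cdot\bu}\,d\bu ,\qquad \bt\in\mathbb R^d ,
\]
whose \emph{spectrum} $X$ is integrable and has bounded support. This covers the bandlimited images of \cite{PN}, including all those of finite energy. At no extra cost, we also allow $X$ to be a finite complex measure with bounded support, so that it may contain delta functions. Function notation is retained: $X(\bu-\bv)$ is the translate of $X$ by $\bv$, and $I_{\mathcal S}X$ is its restriction to a set $\mathcal S$. The image is \emph{bandlimited to} $\mathcal S$ if $I_{\mathcal S}X=X$.

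A vector $\ba$ of positive steps defines a \emph{rectangular lattice}, its \emph{reciprocal lattice} and its \emph{Nyquist region}:
\[
 L(\ba)=\prod_{i=1}^d\alpha_i\mathbb Z,\qquad
 L^*(\ba)=\prod_{i=1}^d\frac1{\alpha_i}\mathbb Z,\qquad
 \N_\ba=\prod_{i=1}^d\Big(-\frac1{2\alpha_i},\frac1{2\alpha_i}\Big).
\]
The \emph{sampled spectrum} is the locally finite sum
\begin{equation}\label{eq:replicas}
 X_\ba(\bu)=\sum_{\bv\in L^*(\ba)}X(\bu-\bv).
\end{equation}
It is $L^*(\ba)$-periodic, as is $e^{j2\pi\bt\cdot\bu}$ for $\bt\in L(\ba)$, and integrating their product over a half-open period cell gives $x(\bt)$. Thus $X_\ba$ is computed from the samples on $L(\ba)$ by the usual Fourier series
\begin{equation}\label{eq:series}
 X_\ba(\bu)=K_\ba\sum_{\bt\in L(\ba)}x(\bt)\,e^{-j2\pi\bt\cdot\bu},
 \qquad K_\ba=\prod_{i=1}^d\alpha_i ,
\end{equation}
which converges in the sense of distributions.

The \emph{conventional reconstruction} $P_\ba x$ is the image with spectrum $I_{\N_\ba}X_\ba$. It is linear in $x$ and depends only on the samples on $L(\ba)$. For images of finite energy it is ordinary sinc interpolation. Part (a) below is the classical sampling theorem, and part (b) is the principle stated in the introduction.

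\vspace{1ex}
\begin{lemma}\label{lem}
Let $\ba$ and $\bbe$ be any step vectors.
\begin{itemize}
\item[(a)] If $x$ is bandlimited to $\N_\ba$, then $P_\ba x=x$.
\item[(b)] If $x$ is bandlimited to $\N_\bbe$, then so is $P_\ba x$.
\end{itemize}
\end{lemma}

\vspace{1ex}
\emph{Proof:}
Let $\bu\in\N_\ba$ and $\bv\in L^*(\ba)$. Whenever $v_i\ne0$, we have $|v_i|\ge1/\alpha_i$, and so
\begin{equation}\label{eq:fold}
 |u_i-v_i|>\frac1{2\alpha_i}>|u_i| .
\end{equation}

(a) If $\bv\neq\mathbf 0$, then $\bu-\bv\notin\N_\ba$ by \eqref{eq:fold}. So only the term $\bv=\mathbf 0$ of \eqref{eq:replicas} survives on $\N_\ba$.

(b) By \eqref{eq:fold}, $|u_i-v_i|\ge|u_i|$ for every $i$. Hence $\bu\notin\N_\bbe$ implies $\bu-\bv\notin\N_\bbe$. So every term of \eqref{eq:replicas} vanishes on $\N_\ba\setminus\N_\bbe$.
\hfill$\square$

\section{Two-Dimensional Manhattan Sampling}\label{sec:twoD}

The planar case shows how the lemma is used. Let the subscripts $H$ and $V$ stand for the step vectors $(\lambda_1,k_2\lambda_2)$ and $(k_1\lambda_1,\lambda_2)$. The cross $\N_H\cup\N_V$ consists of two arms and a center,
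\[
 \B_H=\N_H\setminus\N_V,\qquad \B_V=\N_V\setminus\N_H,\qquad \N_C=\N_H\cap\N_V .
\]

Suppose $x$ is bandlimited to the cross. Write $x=x^H+z$, where $x^H$ has spectrum $X^H=I_{\B_H}X$ and $z$ is bandlimited to $\N_V$. By Lemma~\ref{lem}(a), $P_Hx=x^H+P_Hz$. By Lemma~\ref{lem}(b), the spectrum of $P_Hz$ stays in $\N_V$ and so misses $\B_H$. Therefore $X=X_H$ on $\B_H$, and by symmetry $X=X_V$ on $\B_V$. Finally, Lemma~\ref{lem}(a) gives $z=P_Vz=P_Vx-P_Vx^H$, which determines $X$ on $\N_C$. We have obtained the procedure of \cite[Thm.~1]{PN}.

\vspace{1ex}
\begin{theorem}\label{thm:2D}
\emph{The planar case.}
If $x$ is bandlimited to $\N_H\cup\N_V$, then its spectrum is given in terms of the Manhattan samples by
\[
 X=\begin{cases}
   X_H & \text{on }\B_H,\\
   X_V & \text{on }\B_V,\\
   X_V-X^H_V & \text{on }\N_C,
 \end{cases}
\]
where $X^H_V$ is the vertically sampled spectrum of the component $x^H$ found in the first line.
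\end{theorem}

\section{Higher-Dimensional Manhattan Sampling}

\subsection{Manhattan sets and atoms}\label{sec:atoms}

Fix spacings $\lambda_1,\dots,\lambda_d>0$ and integers $k_1,\dots,k_d>1$. A vector $\bb\in\{0,1\}^d$ selects step $\lambda_i$ where $b_i=1$ and step $k_i\lambda_i$ where $b_i=0$. We write $L_\bb$, $\N_\bb$, $K_\bb$, $X_\bb$ and $P_\bb$ for the objects of Section~\ref{sec:prelim} with these steps. The \emph{weight} $\|\bb\|$ is the number of ones in $\bb$, and $\bb\subset\bc$ means that $b_i\le c_i$ for all $i$.

\vspace{1ex}
\begin{definition}
For a nonempty $B\subset\{0,1\}^d$, the \emph{Manhattan set}, the \emph{Manhattan region} and the \emph{closure} of $B$ are
\[
 M(B)=\bigcup_{\bb\in B}L_\bb,\qquad
 \M(B)=\bigcup_{\bb\in B}\N_\bb,\qquad
 \overline B=\{\bb:\bb\subset\bc\text{ for some }\bc\in B\}.
\]
\end{definition}

\vspace{1ex}
Since the $k_i$ are integers, $\bb\subset\bc$ implies $L_\bb\subset L_\bc$. Hence $L_\bb\subset M(B)$ for every $\bb\in\overline B$.

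\vspace{1ex}
\begin{definition}
Call coordinate $i$ of a frequency $\bu$ \emph{high} if $|u_i|\ge1/(2k_i\lambda_i)$. The \emph{atom} $\A^\bb$ is the set of $\bu\in\N_{(1,\dots,1)}$ whose high coordinates are exactly those with $b_i=1$.
\end{definition}

\vspace{1ex}
The atoms partition $\N_{(1,\dots,1)}$. A point of this box lies in $\N_\bc$ exactly when $c_i=1$ at each of its high coordinates. That is,
\begin{equation}\label{eq:atoms}
 \A^\bb\subset\N_\bc\ \text{ if }\bb\subset\bc,
 \qquad
 \A^\bb\cap\N_\bc=\emptyset\ \text{ otherwise.}
\end{equation}
In particular, $\M(B)$ is the disjoint union of the atoms $\A^\bb$ with $\bb\in\overline B$.

Let $H^\bb$ be the indicator function of $\A^\bb$, and let $x^\bb$ be the image with spectrum $X^\bb=H^\bb X$. Let $X^\bc_\bb$ be the sampled spectrum of $x^\bc$ for the lattice $L_\bb$.

\subsection{The multidimensional sampling theorem}\label{sec:main}

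The following is \cite[Thm.~3]{PN}, with the reconstruction formulas of \cite[Lemmas~2 and~3]{PN} written out.

\vspace{1ex}
\begin{theorem}\label{thm:main}
\emph{Onion-peeling reconstruction.}
Let $x$ be bandlimited to $\M(B)$. Then for every $\bb\in\overline B$,
\begin{equation}\label{eq:peel}
 X^\bb=H^\bb\Big[X_\bb-\sum_{\bc\in\overline B:\ \|\bc\|>\|\bb\|}X^\bc_\bb\Big].
\end{equation}
Applied in order of decreasing weight, this formula recovers every $X^\bb$, and hence $x=\sum_{\bb\in\overline B}x^\bb$, from the samples on $M(B)$.
\end{theorem}

\vspace{1ex}
\emph{Proof:}
Since $X=\sum_{\bc\in\overline B}X^\bc$, the bracket is the sum of $X^\bc_\bb$ over those $\bc\in\overline B$ with $\|\bc\|\le\|\bb\|$. On $\A^\bb\subset\N_\bb$, the term $X^\bc_\bb$ coincides with the spectrum of $P_\bb x^\bc$, and $x^\bc$ is bandlimited to $\N_\bc$. If $\bc=\bb$, this spectrum is $X^\bb$ by Lemma~\ref{lem}(a). If $\bc\ne\bb$, it vanishes outside $\N_\bc$ by Lemma~\ref{lem}(b). In that case $\|\bc\|\le\|\bb\|$ forces $\bb\not\subset\bc$, so $\N_\bc$ misses $\A^\bb$ by \eqref{eq:atoms}. This proves \eqref{eq:peel}. Its right-hand side uses only the samples on $L_\bb\subset M(B)$ and the components of larger weight, of which there are none at the first stage.
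\hfill$\square$

\vspace{1ex}
The same reasoning shows that only the terms with $\bc\supsetneq\bb$ contribute to \eqref{eq:peel}. By \eqref{eq:series}, the formula also has the spatial form given in \cite{PN}: sample $x-\sum_{\|\bc\|>\|\bb\|}x^\bc$ on $L_\bb$, scale by $K_\bb$, and apply the bandpass filter $H^\bb$.

\subsection{Reconstruction without atoms}\label{sec:any}

The atoms appear above only because formula \eqref{eq:peel} mentions them. If any exact reconstruction will do, it suffices to interpolate the current error on each lattice in turn.

\vspace{1ex}
\begin{theorem}\label{thm:any}
\emph{Arbitrary rectangular lattices.}
Let $L_1,\dots,L_m$ be any rectangular lattices, listed in any order, with Nyquist regions $\N_r$ and conventional reconstructions $P_r$. Let $x$ be bandlimited to $\N_1\cup\dots\cup\N_m$, and set
\[
 y_0=0,\qquad y_r=y_{r-1}+P_r(x-y_{r-1}),\quad r=1,\dots,m .
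\]
Then step $r$ reads $x$ only on $L_r$, and $y_m=x$.
\end{theorem}

\vspace{1ex}
\emph{Proof:}
The first claim holds by the definition of $P_r$. For the second, note that
\[
 x-y_m=(\Id-P_m)\cdots(\Id-P_1)\,x .
\]
By splitting the spectrum and using linearity, we may assume that $x$ is bandlimited to a single $\N_r$. The first $r-1$ factors applied keep it bandlimited to $\N_r$ by Lemma~\ref{lem}(b). The next one annihilates it by Lemma~\ref{lem}(a).
\hfill$\square$

\vspace{1ex}
For a Manhattan set, this procedure takes $|B|$ steps, whereas onion-peeling takes $|\overline B|$. When $B$ consists of the vectors of weight $d-1$ (the Manhattan facets of \cite{PN}), these numbers are $d$ and $2^d-1$.

The reconstruction is also stable. Unrolling the recursion gives
\[
 x=\sum_{r=1}^m(\Id-P_m)\cdots(\Id-P_{r+1})\,P_rx .
\]
On the finite-energy images bandlimited to $\N_1\cup\dots\cup\N_m$, each $P_r$ is a bounded operator, because only finitely many terms of \eqref{eq:replicas} meet $\N_r$. Parseval's identity applied to \eqref{eq:series} gives $\|P_rx\|_2^2=K_r\sum_{\bt\in L_r}|x(\bt)|^2$, where $K_r$ is the product of the steps of $L_r$. Hence
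\begin{equation}\label{eq:stable}
 \|x\|_2^2\le C\sum_{\bt\in L_1\cup\dots\cup L_m}|x(\bt)|^2 ,
\end{equation}
with $C$ depending only on the lattices.

\subsection{Maximality in the Landau sense}

Landau \cite{La} showed that if a uniformly discrete set satisfies an inequality of the form \eqref{eq:stable} for all finite-energy images bandlimited to a bounded region, then its lower density is at least the volume of that region. Manhattan sets attain this bound, as shown in \cite{PN}. This can be seen without counting points.

The density of $L_\bb$ and the volume of $\N_\bb$ both equal $1/K_\bb$. Writing $\wedge$ for the coordinatewise minimum, we also have
\[
 L_\bb\cap L_\bc=L_{\bb\wedge\bc},\qquad \N_\bb\cap\N_\bc=\N_{\bb\wedge\bc}.
\]
Inclusion--exclusion therefore gives the same expression for the density $\rho(B)$ of $M(B)$ and for the volume of $\M(B)$:
\[
 \rho(B)=\sum_{\emptyset\ne J\subset B}\frac{(-1)^{|J|+1}}{K_{\wedge J}}=|\M(B)| .
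\]

\subsection{Discrete-space images}

Let the $\lambda_i$ be positive integers, so that $M(B)\subset\mathbb Z^d$ and $\M(B)\subset(-\frac12,\frac12)^d$. Frequencies are measured in cycles per sample.

\vspace{1ex}
\emph{(a) Infinite support:}
Suppose the discrete-space Fourier transform of $x[\bt]$, $\bt\in\mathbb Z^d$, taken on $[-\frac12,\frac12)^d$, vanishes outside $\M(B)$. The inversion integral extends $x$ to an image on $\mathbb R^d$ that is bandlimited to $\M(B)$ and has the same Manhattan samples. So Theorems~\ref{thm:2D} and~\ref{thm:main} apply.

\vspace{1ex}
\emph{(b) Finite support:}
Let $x[\bt]$ be a $T_1\times\dots\times T_d$ array, with each $T_i$ a multiple of $k_i\lambda_i$. Index its DFT by $-T_i/2\le n_i<T_i/2$, and suppose $X[\bn]=0$ unless $(n_1/T_1,\dots,n_d/T_d)\in\M(B)$. The inverse DFT, evaluated at real $\bt$, is an image whose spectrum consists of delta functions in $\M(B)$. Both this image and $M(B)$ have period $T_i$ along axis $i$, so the Manhattan samples within the array supply all the others. The theorems again apply. Here the weights of the delta functions in $X_\bb$ are, up to the common factor $\prod_iT_i$, the DFT of the array that equals $K_\bb\,x[\bt]$ on $L_\bb$ and zero elsewhere. This gives \cite[Thm.~2]{PN} and its $d$-dimensional version.

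\section{Concluding Remarks}

This paper has derived the Manhattan sampling theorem, with its onion-peeling formula, from the fact that conventional reconstruction never increases bandwidth. The integer factors $k_i$ were not needed to control aliasing. They served only to place the lattices of $\overline B$ inside $M(B)$, to attain the Landau bound, and to fit the lattices to finite arrays. Because the argument concerns only where spectra vanish, it also covers spectra with delta functions, a case left open in \cite{PN}.

Two questions remain. One is to find the best constant in \eqref{eq:stable}. The other is to determine what survives for lattices that are not aligned with common axes. There the coordinatewise inequality \eqref{eq:fold} is lost, although aliasing into the Voronoi cell of the reciprocal lattice still never increases the Euclidean norm of a frequency.

\end{document}
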